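\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb{B}_n}
\newcommand{\bm}{\mathbb{B}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[]{Similarity of Quotient Modules and the Isomorphism Problem for Transversal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
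We solve the isomorphism problem for varieties in the unit ball that extend analytically across the sphere and meet it transversally, in a stratified sense. This class contains all homogeneous varieties and, after a generic dilation, every algebraic variety. The dimension and the singularities are unrestricted. We show that two such varieties have isomorphic multiplier algebras if and only if they are biholomorphic. Every biholomorphism induces a similarity between the corresponding quotient modules, on a scale of spaces that includes the Drury-Arveson, Hardy and Bergman spaces. No boundary regularity of the map is assumed. We prove that it continues holomorphically across the sphere, also at singular points.
\end{abstract}

\section{Introduction}

Let $\bn$ be the open unit ball of $\CC^n$ and $S$ its boundary. For $\nu>0$, let $H_\nu=H_\nu(\bn)$ be the Hilbert space of holomorphic functions with reproducing kernel $(1-\la z,w\ra)^{-\nu}$. The values $\nu=1$, $n$, $n+1$ give the Drury-Arveson, Hardy and Bergman spaces. Each $H_\nu$ is a Hilbert module over $\CC[z_1,\cdots,z_n]$.

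By a \emph{variety} we mean a nonempty set $V=Z\cap\bn$, where $Z$ is an analytic subset of a neighborhood of $\overline{\bn}$. The functions vanishing on $V$ form a submodule of $H_\nu$. Its orthogonal complement is the \emph{quotient module} $\QQ_\nu(V)$, which we identify with the space of restrictions $H_\nu|_V$ in the quotient norm. The \emph{multiplier algebra} $\MM_V$ is the algebra of multipliers of $\QQ_1(V)$. By the complete Pick property, it consists of the restrictions to $V$ of the multipliers of $H_1$ \cite{DRS15}.

A guiding idea in this subject is that a quotient module should be governed by the geometry of its variety. The Arveson-Douglas Conjecture expresses this modulo compact operators: the module should be essentially normal, and so define a K-homology class \cite{Dou06}. Wang \cite{Wan} approached the conjecture through local decompositions along varieties that are smooth and transversal at the sphere. That paper names unions, singular boundary points and the $L^2$-extension problem as the next things to study. The conjecture has since been proved for homogeneous submodules \cite{BD,DFT1} and for all polynomial submodules \cite{DFT2}.

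There remains the finer question whether the variety determines the module itself. Unitary equivalence is too rigid for this purpose, since isometric isomorphisms of the algebras $\MM_V$ come only from automorphisms of the ball \cite{DRS15}. This leads to the following problem, which is surveyed in \cite{SS}.

\medskip
\noindent\textbf{Isomorphism Problem:} Let $V\subset\bn$ and $W\subset\bm$ be varieties. When is $\MM_V$ isomorphic to $\MM_W$? In particular, is it enough that $V$ and $W$ be biholomorphic?
\medskip

Earlier answers fall into three groups. The first concerns curves that are smooth up to the sphere and transversal to it. A positive answer was obtained for discs by Alpay, Putinar and Vinnikov \cite{APV}, for planar domains by Arcozzi, Rochberg and Sawyer \cite{ARS}, and for images of finite Riemann surfaces by Kerr, McCarthy and Shalit \cite{KMS}.

The second group concerns homogeneous varieties. Davidson, Ramsey and Shalit \cite{DRS11} reduced this case to linear maps on unions of subspaces. Hartz \cite{Har} completed the solution with a theorem on closed sums of Fock spaces. These similarities have been used to prove essential normality \cite{KS}.

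The third group consists of counterexamples. Davidson, Hartz and Shalit \cite{DHS} found a rationally embedded disc whose multiplier algebra is not isomorphic to that of the standard disc. Its closure crosses itself at a point of the sphere. So some condition on the position of $Z$ relative to $S$ is necessary.

The condition we use is transversality in the stratified sense (Definition \ref{defn: transversal}). It allows arbitrary singularities to cross the sphere. It holds for all homogeneous varieties, and for all but countably many dilates of any analytic set (Proposition \ref{prop: generic}). Our first main result solves the problem in this class.

\begin{thm}[Theorem \ref{thm: main}]\label{intro: main}
Let $V\subset\bn$ and $W\subset\bm$ be transversal varieties. Then $\MM_V$ and $\MM_W$ are isomorphic as algebras if and only if $V$ and $W$ are biholomorphic. For every biholomorphism $F:V\to W$ and every $\nu>0$, the map $f\mapsto f\circ F$ is a bounded invertible operator from $\QQ_\nu(W)$ onto $\QQ_\nu(V)$.
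\end{thm}

Thus, whether a function on $V$ extends to an element of $H_\nu$ depends only on the complex space $V$, and not on the transversal embedding. The proof rests on our second main result.

\begin{thm}[Theorem \ref{thm: reflection}]\label{intro: reflection}
Every biholomorphism between transversal varieties continues holomorphically across the sphere.
\end{thm}

If both varieties are smooth along the sphere, Theorem \ref{intro: reflection} is the reflection principle of Lewy and Pinchuk, and Theorem \ref{intro: main} is then close to the extension theorems of Beatrous \cite{Bea}. The substance of our results lies at singular points of the sphere, which occur whenever the singular locus of $V$ has positive dimension. To our knowledge, the only general result covering that situation was the homogeneous one. We do not use it, so we also obtain a new proof of it.

The proof of Theorem \ref{intro: reflection} continues the map along analytic discs by means of Segre varieties, a method that goes back to Webster \cite{Web} and Diederich and Forn{\ae}ss \cite{DF}. For Theorem \ref{intro: main}, we compare $1-\la F(z),F(a)\ra$ with $1-\la z,a\ra$. If $z$ and $a$ lie on the same branch, their quotient is bounded and weakly holomorphic. If they lie on different branches, there is no such divisibility. This is the difficulty that Hartz's theorem overcomes for cones. We handle it by a local decomposition built from canonical defining functions, in the spirit of \cite{Wan}. H\"ormander's estimate then extends each transported kernel function to the ball, with decay.

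Section \ref{sec: prelim} collects the tools. Theorem \ref{intro: reflection} is proved in Section \ref{sec: reflection}, and Theorem \ref{intro: main} in Sections \ref{sec: local} to \ref{sec: iso}. The concluding remarks state what remains open. Two facts about analytic sets are proved in the Appendix.

\section{Preliminaries}\label{sec: prelim}

In every dimension we write $\rho(z)=1-|z|^2$. We will often use the identity
\begin{equation}\label{eq: basic}
2\,\mathrm{Re}\,(1-\la z,w\ra)=\rho(z)+\rho(w)+|z-w|^2,
\end{equation}
and the triangle inequality for $|1-\la z,w\ra|^{1/2}$ on the closed ball. The notation $A\lesssim B$ means $A\leq CB$, with $C$ independent of the points involved. We write $A\approx B$ if $A\lesssim B\lesssim A$. Euclidean balls are denoted by $B(z,r)$.

\subsection{Function Spaces}
Let $R=\sum z_j\partial_j$ and $d\tau=\rho^{-n-1}dv$, where $dv$ is volume measure. If $k\geq0$ is an integer and $\lambda=k+\nu/2>n/2$, then
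\begin{equation}\label{eq: norm}
\|g\|_{H_\nu}^2\approx\int_{\bn}|\rho^\lambda(1+R)^kg|^2d\tau.
\end{equation}
Put
\[
\omega(a,z)=\frac{\rho(a)\rho(z)}{|1-\la z,a\ra|^2}.
\]
If $\lambda>n$ and $\Lambda\subset\bn$ is a finite union of sequences that are separated in the Bergman metric, then the Forelli-Rudin estimates give
\begin{equation}\label{eq: sums}
\sup_a\int_{\bn}\omega(a,z)^\lambda d\tau(z)<\infty,\qquad\sup_z\sum_{a\in\Lambda}\omega(a,z)^\lambda<\infty.
\end{equation}
We also need the atomic decomposition. For each $\nu>0$ and each large integer $l$, there is a set $\Lambda\subset\bm$ of the above kind such that every $f\in H_\nu(\bm)$ has a pointwise convergent expansion
\begin{equation}\label{eq: atoms}
f(w)=\sum_{b\in\Lambda}c_b\frac{\rho(b)^{l-\nu/2}}{(1-\la w,b\ra)^l},\qquad\sum|c_b|^2<\infty.
\end{equation}
See \cite{Zhu,ZZ} for these facts.

\subsection{Complex Analytic Sets}
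Analytic sets carry their reduced structure. A \emph{branch} is an irreducible component of a germ. Let $\widetilde\OO_X$ be the sheaf of weakly holomorphic functions on $X$, that is, holomorphic functions on $X_{\reg}$ that are locally bounded on $X$. The quotient
\[
\NN_X=\widetilde\OO_X/\OO_X
\]
is coherent. Its \emph{associated subvarieties} at a point are the germs defined by the associated primes of the stalk. The support of a germ of a section is a union of associated subvarieties.

Let $X$ be an analytic subset of a ball $U$, and let $U'\Subset U$ be a smaller ball. By Cartan's Theorem B and the open mapping theorem, a bounded holomorphic function on $X$ has an extension to $U'$ with a proportional bound. Likewise, fix generators $p_i$ of the ideal of $X$ near $\overline{U'}$. A bounded holomorphic function on $U$ that vanishes on $X$ equals $\sum g_ip_i$ on $U'$, with proportional bounds for the $g_i$.

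\begin{lem}\label{lem: Taylor}
Suppose $B(\zeta,3\epsilon)\Subset U$, $|a-\zeta|<\epsilon$, and $L\geq1$ is an integer. Let $g$ be holomorphic on $B(\zeta,3\epsilon)$, with $|g|\leq1$ and $g=0$ on $X$. Then there is a holomorphic function $\tilde g$ on $U'$ that vanishes on $X$ and satisfies
\[
|\tilde g|\leq C\ \text{ on }U',\qquad|\tilde g(z)-g(z)|\leq C|z-a|^L\ \text{ on }B(\zeta,2\epsilon)\cap U'.
\]
The constant $C$ does not depend on $g$ or $a$.
\end{lem}
\begin{proof}
Fix generators $p_i$ on a ball containing $\overline{U'}$ and $\overline{B(\zeta,3\epsilon)}$. Write $g=\sum g_ip_i$ with bounded coefficients on $B(\zeta,5\epsilon/2)$. Replace each $g_i$ by its Taylor polynomial of degree $L-1$ at $a$.
\end{proof}

\begin{lem}\label{lem: separate}
There are constants $C$ and $M$ with the following property. If $a\in U'$ and $0<s\leq\min\{1,\dist(a,X)\}$, then there is a holomorphic function $c$ on $U'$ such that
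\[
c|_X=0,\qquad c(a)=1,\qquad|c(z)|\leq C(1+|z-a|/s)^M.
\]
\end{lem}
The proof is in the Appendix.

Finally we recall Douady's theorem \cite[\S7]{Dou66}. Given finitely many coherent sheaves near $\zeta$, there are arbitrarily small compact neighborhoods $K$ of $\zeta$ that are \emph{privileged} for all of them. We use the following consequences. Let $B(K)$ be the algebra of continuous functions on $K$ that are holomorphic in the interior. For each given sheaf $\mathcal F$, a presentation $\OO^p\to\OO^q\to\mathcal F\to0$ yields a map $B(K)^p\to B(K)^q$ with closed range. Its cokernel $B(K,\mathcal F)$ is a Banach $B(K)$-module, and sections of $\mathcal F$ on an open set containing $K$ map continuously into it. Short exact sequences of the given sheaves yield short exact sequences of these modules.

\subsection{Transversality}
\begin{defn}\label{defn: transversal}
The variety $V=Z\cap\bn$ is \emph{transversal} if the following hold at each $\zeta\in Z\cap S$.
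\begin{itemize}
\item[(T1)] There are a disc $\Delta\subset\CC$ centered at $0$, a topological space $N$, and a homeomorphism $(t,\xi)\mapsto\gamma_\xi(t)$ from $\Delta\times N$ onto a neighborhood of $\zeta$ in $Z$. Each \emph{leaf} $\gamma_\xi$ is holomorphic, lies entirely in $Z_{\reg}$ or entirely in $Z_{\sing}$, and satisfies $\la\gamma_\xi(t),\zeta\ra=1+t$.
\item[(T2)] If $X$ is a union of branches of $Z$ at $\zeta$, then every associated subvariety of $\NN_X$ at $\zeta$ meets $\bn$.
\end{itemize}
\end{defn}

Condition (T1) says that $Z$ is fibered, in the sense of Whitney, by discs that cross the sphere. The discs need only vary continuously. Condition (T2) is vacuous at normal points. At a smooth point, the definition is ordinary transversality.

\begin{prop}\label{prop: generic}
Homogeneous varieties are transversal. If $Z$ is an analytic subset of $B(0,r_0)$, where $r_0\leq\infty$, then $r^{-1}Z$ satisfies \textup{(T1)} and \textup{(T2)} for all but countably many $r\in(0,r_0)$.
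\end{prop}
This is also proved in the Appendix.

From now on $V$ is transversal. After shrinking $\Delta$ and $N$, the derivatives of the leaves are uniformly bounded. Near $\zeta$, the function $\rho(\gamma_\xi(t))$ is $C^1$-close to $-2\,\mathrm{Re}\,t$. If $a$ is near $\zeta$, then $\la\gamma_\xi(t),a\ra$ is $C^1$-close to $1+t$. By compactness of $Z\cap S$, we get the following for all $z\in Z$ near $S$ and all small $\epsilon$.
\begin{itemize}
\item[(S1)] Sliding $z$ along a leaf by $O(\epsilon)$, we can increase $\rho(z)$ by $\epsilon$.
\item[(S2)] If $a$ is near $z$, sliding $z$ along a leaf by $O(\epsilon)$ can change $\la z,a\ra$ by any prescribed complex number of modulus $\epsilon$.
\end{itemize}
A leaf in $Z_{\reg}$ stays in one branch. It follows that every branch at a point of $S$ meets $\bn$, and that $\overline V=Z\cap\overline{\bn}$. Moreover, $N$ is locally connected because $Z$ is. So each point of $Z\cap S$ has a neighborhood whose intersection with $V$ is connected.

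\section{A Reflection Principle}\label{sec: reflection}

In Sections \ref{sec: reflection} to \ref{sec: extension}, $V=Z\cap\bn$ and $W=Z'\cap\bm$ are transversal, and $F:V\to W$ is a biholomorphism.

\begin{thm}\label{thm: reflection}
We have $\rho\circ F\approx\rho$ on $V$, and $F$ extends to a biholomorphism from a neighborhood of $\overline V$ in $Z$ onto a neighborhood of $\overline W$ in $Z'$.
\end{thm}

We take the smooth local case as known. A homeomorphism between closed one-sided neighborhoods of points on real-analytic strongly pseudoconvex hypersurfaces, holomorphic in the interior, extends biholomorphically across these points. In dimension one this is Schwarz reflection. In higher dimensions it is the theorem of Lewy \cite{Lew} and Pinchuk \cite{Pin}, combined with the regularity theorem in \cite{PT}. For such a local extension, polarization gives
\begin{equation}\label{eq: Segre}
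\la z,w\ra=1\iff\la F(z),F(w)\ra=1
\end{equation}
for $z,w\in Z$ near the boundary point in question.

Fix $\zeta\in Z\cap S$. We may assume that the leaves near $\zeta$ are defined for $|t|<2r$ and satisfy $|\gamma_\xi'|<C_0$. Choose constants $0<\eta\ll r_1\ll r$, which will be decreased later. Call a holomorphic map $\gamma:\{|t|<r\}\to Z$ \emph{admissible} if
\[
\la\gamma(t),\zeta\ra=1+t,\qquad|\gamma'|<C_0,\qquad|\gamma(0)-\zeta|<\eta.
\]
The arc $\{\rho\circ\gamma=0\}$ divides the disc $\{|t|<r_1\}$ into two domains $D^\pm=\{\pm\rho\circ\gamma>0\}$. For $|t|<r_1$, the equation
\[
\la\gamma(\sigma),\gamma(t)\ra=1
\]
has a unique solution $\sigma=\sigma(t)$ near $-\bar t$. The map $\sigma$ is antiholomorphic and fixes the arc, and $|\sigma(t)-t|\lesssim|\rho(\gamma(t))|$. By \eqref{eq: basic},
\begin{equation}\label{eq: sigma}
\rho(\gamma(\sigma(t)))=-\rho(\gamma(t))+O\big(\rho(\gamma(t))^2\big).
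\end{equation}

\begin{lem}\label{lem: Hopf}
We have $\rho\circ F\approx\rho$ on $V$, and $F$ extends to a homeomorphism $\overline V\to\overline W$.
\end{lem}
\begin{proof}
On a leaf, $\rho\circ F\circ\gamma_\xi$ is positive and superharmonic in $D^+$. By continuity, it is bounded below on the disc $|t+r_1/2|\leq r_1/4$, uniformly for leaves near $\zeta$. The dividing arcs have bounded curvature, so Hopf's lemma gives $\rho\circ F\gtrsim\rho$ near $\zeta$. By compactness this holds on all of $V$. The same argument applies to $F^{-1}$.

Apply the Schwarz lemma on a disc about $t$ of radius comparable to $\rho(\gamma_\xi(t))$. It gives $|(F\circ\gamma_\xi)'(t)|\lesssim\rho(\gamma_\xi(t))^{-1/2}$. Hence the continuous functions $F(\gamma_\xi(t-\epsilon))$ converge uniformly as $\epsilon\downarrow0$, on a neighborhood of $\zeta$ in $\overline V$. So $F$ extends continuously, and so does $F^{-1}$.
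\end{proof}

\begin{lem}\label{lem: disc}
Let $\eta$ and $r_1$ be small enough. For every admissible disc $\gamma$ in $Z_{\reg}$, the map $F\circ\gamma$ extends holomorphically from $D^+$ to $\{|t|<r_1\}$, with a bound independent of $\gamma$.
\end{lem}
\begin{proof}
Take a small ball $U'$ centered at $F(\zeta)$. Applying the construction of $\sigma$ to the leaves of $Z'$, we get a continuous map $\kappa$ on $Z'\cap U'$. The point $\kappa(w')$ lies on the leaf through $w'$, and
\[
\la\kappa(w'),w'\ra=1,\qquad\rho(\kappa(w'))\approx-\rho(w')>0\quad\text{if }|w'|>1.
\]
By Lemma \ref{lem: Hopf}, we may assume that $F(\gamma(t))$ is as close to $F(\zeta)$ as we like whenever $|t|<2r_1$ and $\gamma(t)\in\overline V$.

Let $d$ be the dimension of $Z$ along $\gamma$. Complete $\gamma'$ to a holomorphic frame of $TZ$ along $\gamma$. Subtracting multiples of $\gamma'$, we obtain a basis $v_2(t),\cdots,v_d(t)$ of
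\[
\{v\in T_{\gamma(\sigma(t))}Z:\la v,\gamma(t)\ra=0\}
\]
that depends antiholomorphically on $t$. For $t\in D^-$, put $z'(t)=F(\gamma(\sigma(t)))\in W$. Let $\mathcal C$ be the set of $(t,w')\in D^-\times(Z'\cap U')$ such that
\begin{equation}\label{eq: linear}
\la w',z'(t)\ra=1,\qquad\la w',dF(v_j(t))\ra=0,\quad j=2,\cdots,d.
\end{equation}
These equations are holomorphic in $(t,w')$, so $\mathcal C$ is analytic in $D^-\times U'$. The first equation forces $|w'|>1$.

The map $F\circ\gamma$ sends $D^+$ into $Z'_{\reg}$. By boundary uniqueness, there is a point $t_0$ on the arc with $F(\gamma(t_0))\in Z'_{\reg}$. By the smooth case, $F$ extends biholomorphically near $\gamma(t_0)$. By \eqref{eq: Segre}, $w'=F(\gamma(t))$ solves \eqref{eq: linear} for $t$ near $t_0$. At $t=t_0$, the vectors $dF(v_j)$ span the complex tangent space of $Z'\cap\partial\bm$. So the $d$ linear forms in \eqref{eq: linear} are independent on the tangent space of $Z'$. Hence $\mathcal C$ coincides with the graph of $F\circ\gamma$ near $(t_0,F(\gamma(t_0)))$. Let $\mathcal C_0$ be the irreducible component that contains this piece of the graph. It is a curve.

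Let $\mathcal C_0^*$ be the set of smooth points of $\mathcal C_0$ with $w'\in Z'_{\reg}$. It is connected and dense in $\mathcal C_0$. We claim that the following holds at each $(t,w')\in\mathcal C_0^*$:
\begin{equation}\label{eq: reverse}
\begin{split}
&\la F^{-1}(p),\gamma(t)\ra=1\quad\text{for all $p$ near $\kappa(w')$}\\
&\text{in the set }\Sigma_{w'}=\{p\in Z':\la p,w'\ra=1\}.
\end{split}
\end{equation}
On the initial piece this follows from \eqref{eq: Segre}. Now take any point of $\mathcal C_0^*$, and a local coordinate $\theta$ there. The point $\kappa(w')$ lies in $W_{\reg}$, and the leaf through it is transversal to the hyperplane $\la\cdot,w'\ra=1$. So near this point, the sets $\Sigma_{w'(\theta)}$ are connected manifolds with a parametrization $p(\bar\theta,\mu)$ that is holomorphic in $(\bar\theta,\mu)$. Since $\kappa$ is continuous, \eqref{eq: reverse} says locally that
\[
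\la F^{-1}(p(\bar\theta,\mu)),\gamma(t(\theta))\ra-1
\]
vanishes. This function is holomorphic in $(\bar\theta,\mu)$. By the identity theorem, the interior of the set where \eqref{eq: reverse} holds is closed in $\mathcal C_0^*$. This proves the claim.

Put $z=F^{-1}(\kappa(w'))$. Then $\la z,\gamma(t)\ra=1$, so \eqref{eq: basic} gives $\rho(z)\leq|\rho(\gamma(t))|$. Applying \eqref{eq: basic} also to $w'$ and $z'(t)$, and using Lemma \ref{lem: Hopf}, we get
\begin{equation}\label{eq: apriori}
|w'-z'(t)|^2\leq|\rho(w')|\lesssim\rho(\kappa(w'))\lesssim\rho(z)\leq|\rho(\gamma(t))|.
\end{equation}
By density, the resulting bound on $|w'-z'(t)|$ holds on all of $\mathcal C_0$. Its constant does not depend on $\gamma$ or $r_1$. For small $\eta$ and $r_1$, it confines $w'$ to a compact subset of $U'$. Thus $\mathcal C_0\to D^-$ is proper, and is therefore a finite branched covering.

By \eqref{eq: apriori}, as $t$ tends to a point $t_1$ of the arc, all points of the fiber tend to $F(\gamma(t_1))$. If there were more than one sheet, the discriminant of a generic linear function on the fibers would be a nonzero holomorphic function on $D^-$ tending to $0$ on the arc. This is impossible. So $\mathcal C_0$ is the graph of a holomorphic map $D^-\to U'$ with the same boundary values on the arc as $F\circ\gamma|_{D^+}$. Morera's theorem completes the proof.
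\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: reflection}}]
Extend $F$ along each regular leaf by Lemma \ref{lem: disc}. This gives a bounded map on the regular part of a neighborhood of $\zeta$. We show that it is holomorphic.

Fix a regular leaf $\gamma$. Holomorphic vector bundles on a disc are trivial, and their subbundles are complemented. So there is a holomorphic matrix function $A(t)$ that maps $\{v\in T_{\gamma(t)}Z:\la v,\zeta\ra=0\}$ isomorphically onto $\CC^{d-1}$. Then
\[
t=\la z,\zeta\ra-1,\qquad\mu=A(t)(z-\gamma(t))
\]
are coordinates on $Z$ near $\gamma(\{|t|\leq r\})$. For small $\mu$, the discs $\mu=\mathrm{const}$ are admissible. The extensions of $F$ along them are uniformly bounded, and they depend holomorphically on $\mu$ for $t$ near $-r_1/2$. By Vitali's theorem they are jointly holomorphic in $(t,\mu)$. By the identity theorem, this map agrees with the leafwise extension on all leaves close to $\gamma$.

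So the components of $F$ extend to sections of $\widetilde\OO_Z$ near $\zeta$. Their classes in $\NN_Z$ vanish inside the ball. By (T2) these classes vanish near $\zeta$, and the extension is holomorphic on $Z$. Since every branch at a point of $S$ meets the ball, the local extensions fit together near $\overline V$. For the same reason the extension takes values in $Z'$, and the extension of $F^{-1}$ is its inverse.
\end{proof}

\section{Local Decomposition Formulas}\label{sec: local}

By Theorem \ref{thm: reflection} and Cartan's Theorem B, we may regard $F$ as a holomorphic map from a ball containing $\overline{\bn}$ into $\CC^m$. Put
\[
x_a(z)=1-\la z,a\ra,\qquad y_a(z)=1-\la F(z),F(a)\ra.
\]
For $a\in\bn$ we write
\[
\delta=\rho(a),\qquad T_a=|x_a|/\delta,\qquad\Omega(c)=\{z\in\CC^n:\rho(z)>-c\delta\}.
\]
By \eqref{eq: basic},
\begin{equation}\label{eq: x lower}
|x_a(z)|\gtrsim\delta+|z-a|^2\quad\text{on }\Omega(1/2).
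\end{equation}
The goal of this section is the following.

\begin{prop}\label{prop: decomposition}
There are constants $\delta_0>0$ and $M$ such that the following hold.
\begin{itemize}
\item[(1)] $|y_a(z)|\approx|x_a(z)|$ for all $a,z\in V$.
\item[(2)] If $a\in V$ and $\delta<\delta_0$, then there is a holomorphic function $Y_a$ on $\Omega(1/2)$ such that $Y_a=y_a$ on $Z\cap\Omega(1/2)$ and $|Y_a|\lesssim\delta\,T_a^M$.
\end{itemize}
\end{prop}

The function $y_a$ itself need not satisfy the bound in (2), because off $Z$ it may have size $\sqrt\delta$ at points where $T_a\approx1$.

Fix $\zeta\in Z\cap S$, and let $X_1,\cdots,X_q$ be the branches of $Z$ at $\zeta$.

\begin{lem}\label{lem: one branch}
Each $X_i$ contains a neighborhood $O_i$ of $\zeta$ such that, for $w\in O_i\cap Z_{\reg}$, the quotient $y_w/x_w$ is weakly holomorphic on $O_i$ and bounded independently of $w$.
\end{lem}
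\begin{proof}
Choose a small neighborhood $O_i$ of $\zeta$ in $X_i$ such that $O^*=O_i\cap Z_{\reg}$ is connected. The set $N^*\subset N$ of leaves that meet $O^*$ is then open and connected. For $\xi\in N^*$ and $w\in O^*$, the function $t\mapsto x_w(\gamma_\xi(t))$ is uniformly close to $-t$ on a fixed disc. So it has exactly one zero $t(\xi,w)$ there, and this zero is simple.

The pairs $(\gamma_\xi(t(\xi,w)),w)$ form a connected open subset of the hypersurface $\{\la z,w\ra=1\}$ in $Z_{\reg}\times Z_{\reg}$, where the second factor has the conjugate complex structure. The hypersurface is smooth along this subset, and $y_w(z)$ is holomorphic on it. The subset contains the pairs $(w,w)$ with $w\in O^*\cap S$, and $y_w(z)$ vanishes near them by \eqref{eq: Segre}. So it vanishes on the whole subset.

Thus $y_w/x_w$ is holomorphic on each leaf in $N^*$. It is uniformly bounded on the boundary of the fixed disc, hence also inside. Riemann's extension theorem gives the conclusion.
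\end{proof}

The next lemma treats all branches that pass close to $a$ at once.

\begin{lem}\label{lem: near branches}
There is a ball $U_1$ centered at $\zeta$ with the following property. Let $X$ be a union of branches, let $a$ be close to $\zeta$, and let $s>0$ be small. Suppose that $\dist(a,X_i)\leq s$ for every branch $X_i$ of $X$. Then there are holomorphic functions $u,h$ on $U_1$ such that
\[
y_a=ux_a+h\ \text{ on }X\cap U_1,\qquad|u|\lesssim1,\qquad|h|\lesssim s.
\]
\end{lem}
\begin{proof}
There are finitely many choices of $X$, so we may fix one. The hyperplane $\{x_\zeta=0\}$ misses $\bn$. By (T2) it contains no associated subvariety of $\NN_X$. So multiplication by $x_\zeta$ is injective on $\NN_X$ near $\zeta$.

Take a small neighborhood $K$ of $\zeta$ that is privileged for $\OO_X$, $\widetilde\OO_X$, $\NN_X$ and $\NN_X/x_\zeta\NN_X$. Then $B(K,\OO_X)$ is a closed subspace of $B(K,\widetilde\OO_X)$ with quotient $B(K,\NN_X)$. Multiplication by $x_\zeta$ is bounded below on this quotient. Since $x_a-x_\zeta=O(|a-\zeta|)$, multiplication by $x_a$ is bounded below as well, uniformly for $a$ near $\zeta$.

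For each branch $X_i$ of $X$, choose $a_i\in O_i\cap Z_{\reg}$ with $|a_i-a|\leq2s$. Define $\tilde u=y_{a_i}/x_{a_i}$ on $X_i$. By Lemma \ref{lem: one branch}, $\tilde u$ is a bounded weakly holomorphic function on $X$ in a fixed neighborhood of $K$. On $X_i$ we have
\[
y_a-x_a\tilde u=(y_a-y_{a_i})+(x_{a_i}-x_a)\tilde u=O(s).
\]
Hence $\|\tilde u\|\lesssim1$ and $\|y_a-x_a\tilde u\|\lesssim s$ in $B(K,\widetilde\OO_X)$.

The class of $y_a$ in $B(K,\NN_X)$ is zero. So the class of $x_a\tilde u$ has norm $O(s)$, and therefore so does the class of $\tilde u$. This means that there is a $u\in B(K)$ with $\|u\|\lesssim1$ and $\|\tilde u-u\|\lesssim s$ in $B(K,\widetilde\OO_X)$. Then $y_a-ux_a$ has norm $O(s)$ in $B(K,\widetilde\OO_X)$, and hence in the closed subspace $B(K,\OO_X)$. Let $h\in B(K)$ be a representative of norm $O(s)$, and take $U_1\subset K$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop: decomposition}}]
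By compactness, it suffices to consider $a\in V$ near a fixed $\zeta\in Z\cap S$. Number the branches so that the distances $d_j=\dist(a,X_j)$ satisfy $0=d_1\leq\cdots\leq d_q$. All of them are at most $|a-\zeta|$. Put
\[
E(z)=|x_a(z)|+\delta+|z-a|^2.
\]
Apply Lemma \ref{lem: near branches} to $X_1\cup\cdots\cup X_j$ with $s=\max\{d_j,\sqrt\delta\}$. We get $Y_j=u_jx_a+h_j$, which equals $y_a$ on this union. Since $a\in X_1$,
\[
h_j(a)=\rho(F(a))-u_j(a)\delta=O(\delta).
\]
Cauchy's estimate for $h_j$ now gives, on a fixed smaller ball about $\zeta$,
\begin{equation}\label{eq: Yj}
|Y_j(z)|\lesssim E(z)+d_j|z-a|.
\end{equation}

If $z\in X_j$, then $d_j\leq|z-a|$, so $|y_a(z)|\lesssim E(z)$. By \eqref{eq: x lower}, $|y_a|\lesssim|x_a|$ on $V$ near $\zeta$. If $z$ is far from $a$, or $a$ is far from $S$, then $|x_a(z)|$ is bounded below and the same inequality is trivial. The reverse inequality follows by applying this to $F^{-1}$. This proves (1).

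Let $j_0$ be the last index with $d_{j_0}\leq\sqrt\delta$. For $j>j_0$, let $c_j$ be the function of Lemma \ref{lem: separate} for $X_j$, $a$ and $s=d_j$. Put
\[
\theta_j=1-c_jc_{j+1}\cdots c_q,\qquad Y=Y_{j_0}+\sum_{j>j_0}\theta_j\,(Y_j-Y_{j-1}).
\]
On $X_i$ we have $\theta_j=1$ for $j\leq i$, and $Y_j=Y_{j-1}$ for $j>i$. So $Y=Y_{\max\{i,j_0\}}=y_a$ on $X_i$. Thus $Y=y_a$ on $Z$ near $\zeta$.

Since $\theta_j(a)=0$, the Schwarz lemma on $B(a,d_j)$ gives
\[
|\theta_j(z)|\lesssim\frac{|z-a|}{d_j}\Big(1+\frac{|z-a|}{d_j}\Big)^{M'}
\]
for a fixed $M'$. The first factor absorbs the term $d_j|z-a|$ in \eqref{eq: Yj}. Also $|z-a|/d_j\leq(E/\delta)^{1/2}$ for $j>j_0$. Hence there is a fixed integer $M\geq1$ such that
\[
|Y|\lesssim\delta\,(E/\delta)^M
\]
on a fixed ball $B(\zeta,3\epsilon)$.

It remains to pass from this ball to $\Omega(1/2)$. The function $g=Y-y_a$ vanishes on $Z$ and is $O(\delta^{1-M})$. Apply Lemma \ref{lem: Taylor} with $L=2M$, and put $Y_a=y_a+\tilde g$. On $B(\zeta,2\epsilon)$,
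\[
|Y_a-Y|\lesssim\delta^{1-M}|z-a|^{2M}\leq\delta\,(E/\delta)^M.
\]
Outside this ball, $E\gtrsim1$ and $|Y_a|\lesssim\delta^{1-M}$. Finally, $E\approx\delta T_a$ on $\Omega(1/2)$ by \eqref{eq: x lower}. This proves (2).
\end{proof}

\section{An Extension Lemma}\label{sec: extension}

We now extend the functions $(1-\la F,b\ra)^{-l}$ from $V$ to the ball. The essential point is that the exponent $M_1$ below does not depend on $l$.

\begin{prop}\label{prop: extension}
There is a constant $M_1$ with the following property. To each $b\in\bm$ one can assign a point $a=a(b)$ such that either $a=0$, or
\begin{equation}\label{eq: a of b}
a\in V\setminus\{0\}\quad\text{and}\quad|1-\la F(a),b\ra|\lesssim\delta=\rho(a).
\end{equation}
For every integer $l\geq1$ there is a holomorphic function $G_b$ on $\bn$ such that $G_b=(1-\la F,b\ra)^{-l}$ on $V$ and
\begin{equation}\label{eq: decay}
|(1+R)^kG_b|\leq C_{k,l}\,\delta^{-k-l}\,T_a^{M_1-l}\quad\text{on }\bn,\qquad k=0,1,\cdots.
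\end{equation}
\end{prop}

\begin{proof}
Write $\phi=1-\la F,b\ra$ and $\delta_b=\inf_V|\phi|$. Fix a small $\delta_1>0$. If $\delta_b\geq\delta_1$, then $\phi^{-l}$ is holomorphic and uniformly bounded on the intersection of $Z$ with a fixed ball containing $\overline{\bn}$. We take $a=0$, and let $G_b$ be a bounded extension to a slightly smaller ball. From now on, $\delta_b<\delta_1$.

\medskip
\noindent\emph{Choice of $a$.} Take $a_0\in V$ with $|\phi(a_0)|\leq2\delta_b$. By \eqref{eq: basic}, $\rho(a_0)\approx\rho(F(a_0))\lesssim\delta_b$. By (S1), there is an $a\in V$ with $|a-a_0|\lesssim\delta_b$ and $\delta=\rho(a)\approx\delta_b$. This point satisfies \eqref{eq: a of b}. We write $T=T_a$.

For $z\in V$, Proposition \ref{prop: decomposition} (1) and the triangle inequality give
\[
|x_a(z)|\lesssim|y_a(z)|\lesssim|\phi(z)|+|\phi(a)|\lesssim|\phi(z)|.
\]
By (S1), each point of $Z\cap\Omega(2c_0)$ is within $O(c_0\delta)$ of $V$. On $V$ we have $|x_a|\geq\delta/2$. So there are constants $0<c_0<1/4$ and $c_1>0$ such that
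\begin{equation}\label{eq: phi lower}
|\phi|\geq2c_1|x_a|\quad\text{on }Z\cap\Omega(2c_0).
\end{equation}

Next, $\phi=y_a+\la F,F(a)-b\ra$. By \eqref{eq: basic} and \eqref{eq: a of b}, $|F(a)-b|\lesssim\sqrt\delta$ and $|\la F(a),F(a)-b\ra|\lesssim\delta$. Therefore
\[
|\la F(z),F(a)-b\ra|\lesssim\delta+\sqrt\delta\,|z-a|\lesssim|x_a(z)|\quad\text{on }\Omega(1/2).
\]
With $Y_a$ from Proposition \ref{prop: decomposition}, define
\[
v=\frac{Y_a+\la F,F(a)-b\ra}{x_a}.
\]
This function is holomorphic on $\Omega(1/2)$. It satisfies $|v|\lesssim T^M$, and $v=\phi/x_a$ on $Z$. We will extend $v^{-l}$ from $Z$ with polynomial growth. If $Z$ contains $\bn$, then $v^{-l}$ is already bounded on $\Omega(c_0)$, and we go directly to the last step. So assume that it does not.

\medskip
\noindent\emph{The set where $v$ is small.} Choose orthonormal coordinates in which $a=(|a|,0,\cdots,0)$, and rescale:
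\[
\hat z=\Big(\frac{z_1-|a|}{\delta},\frac{z_2}{\sqrt\delta},\cdots,\frac{z_n}{\sqrt\delta}\Big).
\]
On $\Omega(1/2)$ we have $T\approx1+|\hat z|$, and the gradient of $\rho/\delta$ with respect to $\hat z$ is $O(T)$. So for $c=c_0$ or $c=c_0/2$, each $z\in\Omega(c)$ is the center of a $\hat z$-ball of radius comparable to $1/T(z)$ that lies in $\Omega(2c)$. Cauchy's estimate gives $|\nabla_{\hat z}v|\lesssim T^{M+1}$ on a smaller concentric ball.

Suppose $z\in\Omega(c_0)$ and $|v(z)|\leq c_1$. By \eqref{eq: phi lower}, the $\hat z$-distance from $z$ to $Z$ is $\gtrsim T(z)^{-M-1}$. We claim that the Euclidean distance satisfies
\begin{equation}\label{eq: distance}
\dist(z,Z)\gtrsim\sqrt\delta\;T(z)^{-M-2}.
\end{equation}
If $T(z)\geq\delta^{-1/2}$, this holds because Euclidean distance is at least $\delta$ times $\hat z$-distance. Otherwise $|z-a|\lesssim\delta^{1/4}$ by \eqref{eq: x lower}, so the point of $Z$ nearest to $z$ is close to $a$. By (S2), we can slide it to a point $p\in Z$ with $|p-z|\lesssim\dist(z,Z)$ and $\la p-z,a\ra=0$. Then $|\hat p-\hat z|=|p-z|/\sqrt\delta$, and \eqref{eq: distance} follows.

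\medskip
\noindent\emph{A weight.} Apply Lemma \ref{lem: separate} to $Z$ on a fixed ball $U'\supset\overline{\bn}$, and call the exponent $M_2$. Let $\psi$ be the supremum of $\log|c|$ over all holomorphic functions $c$ on $U'$ such that
\[
c|_Z=0,\qquad|c(z)|\leq(1+|z-a|/\sqrt\delta)^{M_2}\ \text{ on }U'.
\]
These functions form a normal family, so $e^\psi$ is continuous and $\psi$ is plurisubharmonic. Clearly $e^\psi\lesssim T^{M_2}$ on $\Omega(c_0)$. Near any $p\in Z\cap\Omega(c_0)$ we have $e^{\psi(z)}\leq C_\delta|z-p|$, so $e^{-2n\psi}$ is not integrable near $p$.

Now suppose that $z\in\Omega(c_0)$ and $|v(z)|\leq c_1$. Let $c$ be the function of Lemma \ref{lem: separate} for the point $z$ and $s=\min\{\sqrt\delta,\dist(z,Z)\}$. For $p\in U'$,
\[
1+\frac{|p-z|}{s}\leq\frac{\sqrt\delta}{s}\Big(1+\frac{|z-a|}{\sqrt\delta}\Big)\Big(1+\frac{|p-a|}{\sqrt\delta}\Big).
\]
By \eqref{eq: distance}, $c$ becomes a competitor after division by a constant times a fixed power of $T(z)$. So there is a fixed $M_3$ such that
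\begin{equation}\label{eq: psi lower}
e^{-\psi}\lesssim T^{M_3}\quad\text{on }\Omega(c_0)\cap\{|v|\leq c_1\}.
\end{equation}

\medskip
\noindent\emph{The $\bar\partial$-correction.} Let $\Theta$ be a smooth function on $\CC$ with $\Theta(\lambda)=\lambda^{-l}$ for $|\lambda|\geq c_1$. Then $\Theta\circ v$ is bounded. The form $\alpha=\bar\partial(\Theta\circ v)$ is supported in $\{|v|\leq c_1\}$, and $|\alpha|\leq C_lT^{M+1}$ in the coordinates $\hat z$. By \eqref{eq: psi lower}, there is an $L$ independent of $l$ such that
\[
\int_{\Omega(c_0)}|\alpha|^2e^{-2n\psi}(1+|\hat z|^2)^{-L}dv(\hat z)\leq C_l.
\]
The domain $\Omega(c_0)$ is convex. By H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}, there is a function $\beta$ with $\bar\partial\beta=\alpha$ and
\[
\int_{\Omega(c_0)}|\beta|^2e^{-2n\psi}(1+|\hat z|^2)^{-L-2}dv(\hat z)\leq C_l.
\]
The function $G=\Theta\circ v-\beta$ is holomorphic. So $\beta$ is continuous, and the integrability condition forces it to vanish on $Z$. By \eqref{eq: phi lower}, $G=v^{-l}$ on $Z\cap\Omega(c_0)$. Use the upper bound for $\psi$, and the mean value inequality on $\hat z$-balls of radius comparable to $1/T$. We get
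\[
|G|\leq C_lT^{M_1}\quad\text{on }\Omega(c_0/2),
\]
where $M_1$ does not depend on $l$.

\medskip
\noindent\emph{Conclusion.} Put $G_b=G\,x_a^{-l}$. Then $G_b=\phi^{-l}$ on $V$, and $|G_b|\leq C_l\delta^{-l}T^{M_1-l}$ on $\Omega(c_0/2)$. Each point of $\bn$ is the center of a Euclidean ball of radius comparable to $\delta$ that lies in $\Omega(c_0/2)$. On this ball $T$ varies by a bounded factor. Cauchy's estimates give \eqref{eq: decay}.
\end{proof}

\section{The Isomorphism Theorem}\label{sec: iso}

We write $C_Ff=f\circ F$.

\begin{thm}\label{thm: main}
Let $V\subset\bn$ and $W\subset\bm$ be transversal varieties.
\begin{itemize}
\item[(1)] If $F:V\to W$ is a biholomorphism, then $C_F:\QQ_\nu(W)\to\QQ_\nu(V)$ is bounded and invertible for every $\nu>0$.
\item[(2)] The algebra isomorphisms $\MM_W\to\MM_V$ are exactly the maps $\varphi\mapsto\varphi\circ F$, where $F:V\to W$ is a biholomorphism.
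\end{itemize}
\end{thm}

\begin{proof}
(1) Choose an integer $k\geq0$ with $\lambda=k+\nu/2>\max\{m,n\}$. Then choose $l\geq M_1+2\lambda$ so large that \eqref{eq: atoms} holds and $l-\nu/2\geq\lambda$. Let $f\in H_\nu(\bm)$ be expanded as in \eqref{eq: atoms}, and put
\[
g=\sum_{b\in\Lambda}c_b\,\rho(b)^{l-\nu/2}G_b.
\]
We show that this series converges in $H_\nu(\bn)$.

Fix $b$, and let $a=a(b)$ and $\delta=\rho(a)$. We have $\rho(b)\lesssim\delta$ by \eqref{eq: a of b}, and $\omega(a,z)=\rho(z)\delta^{-1}T_a(z)^{-2}$. So \eqref{eq: decay} gives
\begin{align*}
\rho(z)^\lambda\big|(1+R)^k\rho(b)^{l-\nu/2}G_b(z)\big|
&\lesssim\Big(\frac{\rho(b)}{\delta}\Big)^{l-\nu/2}\Big(\frac{\rho(z)}{\delta}\Big)^\lambda T_a(z)^{M_1-l}\\
&\lesssim\Big(\frac{\rho(b)}{\rho(a)}\Big)^\lambda\omega(a,z)^\lambda=:\mathcal K(z,b).
\end{align*}
By \eqref{eq: sums}, $\int\mathcal K(z,b)\,d\tau(z)\lesssim1$.

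We claim that also $\sum_b\mathcal K(z,b)\lesssim1$. The terms with $a(b)=0$ contribute at most $\sum\rho(b)^\lambda<\infty$. Among the remaining points $a(b)$, choose a maximal subset $\Lambda'$ that is $1$-separated in the Bergman metric. Assign each $b$ to a point $a'\in\Lambda'$ within Bergman distance $1$ of $a(b)$. Then $\rho(a(b))\approx\rho(a')$ and $\omega(a(b),z)\approx\omega(a',z)$. By Proposition \ref{prop: decomposition} (1) and \eqref{eq: a of b},
\[
|1-\la F(a'),b\ra|\lesssim\rho(a')\approx\rho(F(a')).
\]
Hence $\rho(b)/\rho(a')\lesssim\omega(b,F(a'))$. Using \eqref{eq: sums} first in $\bm$ and then in $\bn$, we get
\[
\sum_{a(b)\neq0}\mathcal K(z,b)\lesssim\sum_{a'\in\Lambda'}\omega(a',z)^\lambda\sum_{b\in\Lambda}\omega(b,F(a'))^\lambda\lesssim1.
\]

By Schur's test, $\mathcal K$ defines a bounded operator from $\ell^2(\Lambda)$ to $L^2(\tau)$. By \eqref{eq: norm}, the series for $g$ converges in $H_\nu(\bn)$. On $V$ its sum is $f\circ F$. So $C_F$ maps $\QQ_\nu(W)$ into $\QQ_\nu(V)$, and it is bounded by the closed graph theorem. The same holds for $F^{-1}$.

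\medskip
(2) Let $F$ be a biholomorphism, and let $M_\varphi$ denote multiplication by $\varphi$. By (1) with $\nu=1$,
\begin{equation}\label{eq: spatial}
C_FM_\varphi C_F^{-1}=M_{\varphi\circ F},\qquad\varphi\in\MM_W.
\end{equation}
Applying this also to $F^{-1}$, we see that $\varphi\mapsto\varphi\circ F$ is an isomorphism onto $\MM_V$.

The converse is essentially contained in \cite{DRS15}, and we include the argument for our setting. Functions holomorphic near the closed ball are multipliers of $H_1$. Let $\Phi:\MM_W\to\MM_V$ be an isomorphism, and put $F=(\Phi(w_1),\cdots,\Phi(w_m))$. This is a holomorphic map on $V$. If $|b|>1$, then $|b|^2-\la w,b\ra$ is an invertible multiplier, so $F$ omits the value $b$. Thus $|F|\leq1$.

Suppose $|F(a)|=1$ for some $a\in V$. By the maximum principle, $F$ is constant on the connected component $V_0$ of $a$. By the last statement of Section \ref{sec: prelim}, $\overline{V_0}$ is open and closed in $\overline V$. So the indicator function of $V_0$ extends holomorphically to a neighborhood of $\overline{\bn}$, and belongs to $\MM_V$. Its preimage $e$ under $\Phi$ is nonzero, and $\Phi$ sends each $(w_j-F_j(a))e$ to zero. Hence $w=F(a)$ at any point of $W$ where $e\neq0$. This is impossible, since $W\subset\bm$. Therefore $F(V)\subset\bm$.

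By \cite{GRS}, every multiplier $\varphi$ of $H_1(\bm)$ can be written as $\varphi(b)+\sum(w_j-b_j)\varphi_j$ with multipliers $\varphi_j$, for any $b\in\bm$. Taking $b=F(a)$ gives $\Phi(\varphi|_W)(a)=\varphi(F(a))$. Applied to defining functions of $Z'$, this shows that $F(V)\subset W$. So $\Phi$ is composition with $F$. In the same way, $\Phi^{-1}$ is composition with a holomorphic map $W\to V$, which must be the inverse of $F$.
\end{proof}

Let $\mathcal A_V$ denote the norm closure of the polynomials in $\MM_V$.

\begin{coro}
Let $V$ and $W$ be transversal. Every algebra isomorphism $\MM_W\to\MM_V$ is implemented by a similarity, is completely bounded, and carries $\mathcal A_W$ onto $\mathcal A_V$. The automorphism group of $\MM_V$ is isomorphic to the group of biholomorphisms of $V$.
\end{coro}
\begin{proof}
By Theorem \ref{thm: reflection}, the components of $F$ and $F^{-1}$ extend holomorphically past the closed balls. So they belong to $\mathcal A_V$ and $\mathcal A_W$ respectively. The rest follows from Theorem \ref{thm: main} and \eqref{eq: spatial}.
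\end{proof}

\section{Concluding Remarks}

For a transversal variety, the quotient modules $\QQ_\nu(V)$ are invariants of the complex space $V$, up to similarity and change of coordinates. This refines the comparison modulo compact operators. Indeed, suppose that $\QQ_\nu(V)$ and $\QQ_\nu(W)$ are essentially normal. By the Fuglede-Putnam theorem in the Calkin algebra, the unitary part of $C_F$ intertwines $M_{w_j}$ and $M_{F_j}$ modulo compact operators. So $F$ identifies the two K-homology classes.

We have not classified varieties that fail to be transversal. The example in \cite{DHS} shows that (T1) cannot be dropped, so further boundary invariants must enter there. We do not know whether (T2) can be dropped.

\medskip
\noindent\textbf{Question}: Which boundary invariants, together with the complex structure, classify $\MM_V$ for an arbitrary algebraic variety $V$? What is the corresponding classification for quotient modules of non-radical ideals?
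\medskip

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem: separate}}]
If $\dist(a,X)$ is bounded below, take $c=p_i/p_i(a)$ for a suitable generator $p_i$. By compactness, it remains to treat $a$ near a fixed $\zeta\in X\cap\overline{U'}$. We may assume that $\zeta=0$ and $s$ is small. It suffices to construct $c$ on a fixed neighborhood of $0$. Indeed, such a function is $O(s^{-M})$, and Lemma \ref{lem: Taylor} with $L=M$ then produces one on $U'$ with the same properties. By taking products, we may also assume that $X$ is a single branch, of dimension $e<n$.

Choose coordinates such that the projection of $X$ to the first $e$ coordinates is a $k$-sheeted analytic cover near $0$, with $0$ as the only point over $0$. Let $\pi=(\pi',\pi_{e+1})$ range over a small ball of linear maps $\CC^n\to\CC^{e+1}$, centered at the projection to the first $e+1$ coordinates. Consider the canonical defining functions \cite{Chi}
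\[
P_\pi(w',w_{e+1})=\prod_{p\in X,\ \pi'(p)=w'}\big(w_{e+1}-\pi_{e+1}(p)\big),
\]
with multiplicities. They are holomorphic and uniformly bounded on a fixed polydisc, depend continuously on $\pi$, and vanish exactly on $\pi(X)$.

We first choose $\pi$ such that
\begin{equation}\label{eq: good projection}
|\pi(p-a)|\geq\eta s\quad\text{for all }p\in X,
\end{equation}
where $\eta>0$ is independent of $a$ and $s$. For $p\in X$ near $0$ and small $r$, the volume of $X\cap B(p,r)$ is comparable to $r^{2e}$ \cite{Chi}. So the set $X\cap\{2^js\leq|p-a|<2^{j+1}s\}$ is covered by $O((2^j/\eta)^{2e})$ balls of radius $\eta s$ with centers in that set. For a unit vector $v$, the set of $\pi$ with $|\pi v|\leq\theta$ has measure $O(\theta^{2e+2})$. Hence the set of $\pi$ violating \eqref{eq: good projection} has measure
\[
\lesssim\sum_{j\geq0}(2^j/\eta)^{2e}(\eta2^{-j})^{2e+2}\lesssim\eta^2.
\]
For small $\eta$, a suitable $\pi$ therefore exists. Fix it, and write $P=P_\pi$ and $w_0=\pi(a)$.

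Let $v$ be a unit vector close to the last basis vector of $\CC^{e+1}$. On a fixed disc, the function $\lambda\mapsto P(w_0+\lambda v)$ is uniformly close to $\lambda^k$. So it has $k$ zeros $\lambda_j$ there, and its modulus is comparable to $\prod|\lambda-\lambda_j|$. By \eqref{eq: good projection}, $|\lambda_j|\geq\eta s$. It follows that
\[
|P(w_0)|\gtrsim s^k,\qquad|P(w_0+\lambda v)|\lesssim|P(w_0)|\ \text{ for }|\lambda|\leq s.
\]
By Cauchy's estimates, the homogeneous Taylor terms of $P$ at $w_0$ of degree $j\leq k$ are $O(|P(w_0)|s^{-j})$ on an open set of unit vectors. They are polynomials of bounded degree, so the same bound holds on all unit vectors. The Taylor remainder is $O(|w-w_0|^{k+1})$. Thus $c=(P\circ\pi)/P(w_0)$ has the required properties with $M=k+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop: generic}}]
Suppose that $Z$ is homogeneous. Then (T1) holds with $\gamma_\xi(t)=(1+t)\xi$, where $\xi\in Z$ is near $\zeta$ and $\la\xi,\zeta\ra=1$. Multiplication by scalars near $1$ preserves each branch at $\zeta$, and hence each associated subvariety in (T2). These subvarieties therefore contain $(1-\epsilon)\zeta$ for small $\epsilon>0$.

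For the second statement we use the solution of Whitney's fibering conjecture by Parusi\'nski and P\u{a}unescu \cite{PP}. Locally, $Z$ has an analytic stratification, compatible with $Z_{\sing}$, with the following property. Each point has a neighborhood that is homeomorphic to the product of a neighborhood in its stratum and a slice. The homeomorphism preserves strata, is holomorphic in the first factor, and is the identity on the stratum.

Countably many such stratifications cover $Z$. On each stratum, the real-analytic function $|z|^2$ has countably many critical values. Suppose $r^2$ is none of these, and rescale so that $r=1$. Then the stratum through any $\zeta\in Z\cap S$ has a tangent vector $v$ with $\la v,\zeta\ra\neq0$. Write the first factor as a disc in the direction $v$ times a polydisc, and reparametrize the resulting leaves by $t=\la z,\zeta\ra-1$. This gives (T1).

For (T2), fix a countable base of open sets $U$. Every union of branches, at any point of $Z$, is the germ of a finite union $X$ of irreducible components of some $Z\cap U$. There are countably many such $X$, and each $\NN_X$ has countably many global associated subvarieties $A$. The associated germs at a point are branches of these. If such a branch at $\zeta$ misses $B(0,|\zeta|)$, then $|\zeta|$ is a local minimum value of $|z|$ on the normalization of $A$. A real function on a second countable space has only countably many local minimum values. So (T2) fails for at most countably many $r$.
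\end{proof}

\end{document}
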